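\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\nablaa}{\nabla^a}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divop}{div}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

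\begin{document}

\title[Regularity and spurious edges]{Regularity and spurious edges in image denoising with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Total variation denoising never adds edges to an image. We study when this remains true for energies with generalized Orlicz growth that is linear at some points and superlinear at others. We bound the pointwise oscillation and the jumps of the minimizer by those of the data and a local constant defined by a Bernstein--Nagumo condition. For double phase weights with $|\nabla a|^{q'}\le\omega(a)$, continuity is preserved exactly when $\omega$ satisfies Osgood's condition; otherwise even polynomial data produce arbitrarily large jumps. For variable exponents we find the optimal bound for the height of a spurious edge. We also prove H\"older estimates, with the optimal exponent in the subquadratic double phase case.
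\end{abstract}

\maketitle

\section{Introduction}

The ROF model \cite{ROF} restores a noisy gray-scale image $f:\Omega\to\R$ by minimizing
\[
|Du|(\Omega)+\frac\lambda2\int_\Omega|u-f|^2\,dx .
\]
The minimizer may have edges, and its edges can be trusted. Caselles, Chambolle and Novaga \cite{CCN07} proved that it jumps only where $f$ does, and by no more than $f$. Continuity and Lipschitz continuity are also inherited from the data \cite{CCN11,Mer,Por}. Valkonen \cite{Val} and Chambolle and {\L}asica \cite{CL} extended the jump inclusion to many other regularizers. For the weighted total variation, Jalalzai \cite{Jal} and Hinterm\"uller, Papafitsoros and Rautenberg \cite{HPR} showed that corners of the weight can produce new jumps.

To counter the stair-casing of the ROF model, several authors have let the growth of the energy depend on the location. After the work of Chen, Levine and Rao \cite{CLR}, the main examples have been the variable exponent energy \cite{HHL,HHLT} and the double phase energy \cite{HH21,GLM2}, which we normalize as
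\[
\phi(x,t)=\tfrac1{p(x)}t^{p(x)},\quad p\ge1,
\qquad\text{and}\qquad
\phi(x,t)=t+\tfrac1qa(x)t^q,\quad a\ge0 .
\]
Eleuteri, Harjulehto and H\"ast\"o \cite{EHH} placed these models in the framework of $\BV$-spaces with generalized Orlicz growth. They identified the modular as
\begin{equation}\label{eq:modular}
\rho(u)=\int_\Omega\phi(x,|\nablaa u|)\,dx+\int_\Omega\phi'_\infty\,d|D^su|,
\qquad \phi'_\infty(x):=\lim_{t\to\infty}\frac{\phi(x,t)}t .
\end{equation}
G\'orny, {\L}asica and Matsoukas \cite{GLM1} then found the Euler--Lagrange equation of the energy
\begin{equation}\label{eq:energy}
\E_f(u):=\rho(u)+\frac\lambda2\int_\Omega|u-f|^2\,dx .
\end{equation}

By \eqref{eq:modular}, jumps are allowed only in the set $\{\phi'_\infty<\infty\}$, that is, in $\{p=1\}$ or $\{a=0\}$. In practice this set is a guess of where the edges are. If the guess is wrong, does the minimizer acquire an edge that is not in the image? To our knowledge, it has not been known whether smooth data give a minimizer which is continuous across the boundary of this set. The regularity theory for non-standard growth \cite{CM,DFM,DFP} requires superlinear growth at every point. The methods for the total variation do not apply either. The level sets of $u$ do not solve separate problems, as they do in \cite{CCN07,Jal,Mer}. The inner variations of \cite{Val,CL} may move a jump to where it has infinite energy.

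In this article we answer the question. Write $\phi'$ and $\phi''$ for derivatives in $t$. The relevant condition is of Bernstein--Nagumo type:
\begin{equation}\label{eq:introN}
|\nabla_x\phi'(x,t)-b|\le\kappa+\psi(t)\,\phi''(x,t)\quad\text{for large }t,
\qquad\int^\infty\frac{t\,dt}{\psi(t)}=\infty ,
\end{equation}
where $b$ is a constant vector. Let $\kappa_\phi(x)$ be the infimum of the constants $\kappa$ for which this holds near $x$ (Definition~\ref{def:kappa}). Our main result (Theorem~\ref{thm:main}) says that, under mild structure conditions, for all bounded data and at \emph{every} point,
\[
\osc u(x)\le\osc f(x)+\tfrac2\lambda\kappa_\phi(x).
\]
For bounded $f\in\BV(\Omega)$ we also prove (Theorem~\ref{thm:jump}) that
\[
u^+-u^-\le f^+-f^-+\tfrac2\lambda\kappa^0_\phi
\qquad\Hn\text{-a.e.\ on the jump set of }u,
\]
where $\kappa^0_\phi$ is defined using only $\psi(t)=Ct^2$. So while the recession function determines the price of an edge, $\kappa_\phi$ controls how large an edge the model can invent. The factor $\frac2\lambda$ cannot be improved.

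In both principal models the resulting conditions are optimal.
\begin{itemize}
\item Double phase weights with $|\nabla a|^{q'}\le\omega(a)$ all preserve continuity if and only if $\int_0\frac{ds}{\omega(s)}=\infty$ (Theorem~\ref{thm:dp}). For $a=|x_1|^\alpha$ the threshold is $q\le\alpha$. This is one full derivative more than is suggested by the conditions $q\le p+\alpha$ and $q<1+\alpha$ for bounded minimizers with superlinear growth \cite{CM,DFP}.
\item In the variable exponent model a spurious edge has height at most
$\frac2\lambda\limsup|\nabla p|\log\frac1{p-1}$, and this bound is sharp (Theorem~\ref{thm:px}). Thus $C^{1,\beta}$-exponents create no edges, whereas Lipschitz exponents can create arbitrarily large ones.
\item For weights $a=\operatorname{dist}^\alpha$ with $q<\alpha<2$, H\"older continuity is preserved up to the exponent $\frac{\alpha-q}{2-q}$ and no further (Theorem~\ref{thm:holder}).
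\end{itemize}
For the quadratic model of \cite{HH21,GLM2} this gives a concrete rule. The \emph{square root} of the weight should be Lipschitz. A weight that leaves its zero set linearly can create edges from polynomial data (Example~\ref{eg:strip}).

We double the variables and use a concave barrier, following Ishii and Lions \cite{IL}. Two-point arguments were applied to autonomous denoising in \cite{Mer} and to double phase equations with lower exponent above one in \cite{FRZ}. The barrier solves the ordinary differential equation from the classical gradient bounds of Nagumo and Serrin \cite{Nag,Ser}. The difficulty here is that there may be no ellipticity at all in the direction of the gradient, so the usual errors from localization and from the $x$-dependence cannot be absorbed. We avoid the former by localizing through the parameter of the barrier, and the latter by rescaling the two equations so that their curvature terms have the same coefficient. We treat scalar images only, and we do not know whether $\kappa^0_\phi$ can be replaced by $\kappa_\phi$ for general $\BV$-data.

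Sections~\ref{sect:background} and~\ref{sect:conditions} contain background and the assumptions on $\phi$. In Section~\ref{sect:approx} we approximate the minimizer by classical solutions, and in Section~\ref{sect:twopoint} we prove a two-point inequality for them. The main estimates are in Section~\ref{sect:edges}. Sections~\ref{sect:models} and~\ref{sect:holder} deal with the two models.

\section{Background}\label{sect:background}

\subsection*{Notation and terminology}

The set $\Omega\subset\Rn$, $n\ge1$, is a bounded domain, $\lambda>0$ is fixed and $q':=\frac q{q-1}$. The value of the constant $C$ may change from line to line. Monotonicity is meant in the non-strict sense, and $\eta_\delta$ is a standard radial mollifier. For $g\in L^\infty(\Omega)$ we set
\[
\osc g(x):=\lim_{r\to0^+}\Big(\operatorname*{ess\,sup}_{B(x,r)}g-\operatorname*{ess\,inf}_{B(x,r)}g\Big),
\]
and call $g$ \emph{continuous at $x$} if $\osc g(x)=0$. If this holds throughout an open set, then $g$ has a continuous representative there.

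We refer to \cite{AFP} for functions of bounded variation. We write $Du=\nablaa u\,dx+D^su$ for the Lebesgue decomposition and $J_u$ for the jump set. On an oriented $C^1$-hypersurface, $u^\pm$ are the traces of $u$ and $[u]:=u^+-u^-$.

\subsection*{The energy}

We always assume that $\phi:\Omega\times[0,\infty)\to[0,\infty)$ is continuous, is convex in $t$, has $\phi(x,0)=0$, and satisfies
\begin{itemize}
\item[(A0)] there is $\beta\in(0,1]$ with $\phi(x,\beta)\le1\le\phi(x,\frac1\beta)$ for all $x\in\Omega$.
\end{itemize}
Then $\phi(x,t)\ge\beta t-1$. We denote the right derivative in $t$ by $\phi'$. We take \eqref{eq:modular} as the definition of $\rho$ on $\BV(\Omega)$, and write $\rho(u;U)$ when the integrals are taken over $U$. By \cite[Theorem~6.4]{EHH}, $\rho$ coincides with the dual modular of that paper if $\phi$ also satisfies its conditions (aDec) and restricted (VA1). We shall not need this fact.

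The functional $\rho$ is convex. For open $U$, the functional $\rho(\cdot;U)$ is lower semicontinuous under weak$^*$ convergence of the derivatives. This is Reshetnyak's theorem \cite[Theorem~2.38]{AFP}, applied to the measure $(dx,Du)$ and to the function which equals $\sup_{\delta>0}(s+\delta)\phi(x,\frac{|\xi|}{s+\delta})$ for $s\ge0$ and $\infty$ for $s<0$. This function is lower semicontinuous, and it is convex and $1$-homogeneous in $(s,\xi)$.

Hence for $f\in L^\infty(\Omega)$ the energy \eqref{eq:energy} has a unique minimizer $u=u_f$ in $\BV(\Omega)\cap L^2(\Omega)$. By convexity, it is characterized by $\rho(u)<\infty$ and
\begin{equation}\label{eq:subdiff}
\rho(v)\ge\rho(u)+\lambda\int_\Omega(f-u)(v-u)\,dx
\quad\text{for all }v\in\BV(\Omega)\cap L^2(\Omega).
\end{equation}
The next lemma is standard; the $L^1$-argument is that of Crandall and Tartar \cite{CT}.

\begin{lem}\label{lem:contraction}
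If $f,g\in L^\infty(\Omega)$, then $\|u_f-u_g\|_1\le\|f-g\|_1$ and $\|u_f-u_g\|_\infty\le\|f-g\|_\infty$. In particular, $\|u_f\|_\infty\le\|f\|_\infty$.
\end{lem}

\begin{proof}
For $u,v\in\BV(\Omega)$ the coarea formula gives $|D(u\wedge v)|+|D(u\vee v)|\le|Du|+|Dv|$ as measures, so the same holds for the singular parts. Together with the locality of $\nablaa$, this yields $\rho(u\wedge v)+\rho(u\vee v)\le\rho(u)+\rho(v)$. If $f\le g$, it follows that
\[
\E_f(u_f\wedge u_g)+\E_g(u_f\vee u_g)\le\E_f(u_f)+\E_g(u_g)-\lambda\int_\Omega(g-f)(u_f-u_g)_+\,dx ,
\]
and so $u_f\le u_g$ by uniqueness. Since $u_{f+c}=u_f+c$ for constants $c$ and $u_0=0$, the $L^\infty$-bounds follow. Testing \eqref{eq:subdiff} with $u_f\pm1$ gives $\int u_f=\int f$. Hence
$\int(u_f-u_g)_+\le\int(u_{f\vee g}-u_g)=\int(f-g)_+$
for arbitrary $f$ and $g$, which gives the $L^1$-bound.
\end{proof}

\section{Regularity conditions}\label{sect:conditions}

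All our remaining conditions are local and concern only large values of $t$.

\begin{defn}
We call $\phi$ \emph{regular} if for every open $U\Subset\Omega$ there are $t_0\ge\frac1\beta$, $L\ge1$ and a decreasing function $\chi$ with $\lim_{t\to\infty}\chi(t)=0$ such that $\phi'$ is locally Lipschitz in $U\times[t_0,\infty)$ and satisfies almost everywhere in this set
\begin{itemize}
\item[(R1)] $t\phi''\le L\phi'$;
\item[(R2)] $\phi'\le L(1+t^2\phi'')$;
\item[(R3)] $|\nabla_x\phi'|\le\chi(t)\,t\,\phi'$.
\end{itemize}
\end{defn}

Here (R1) is a doubling condition. Condition (R2) asks for a little convexity, but only where $\phi'$ is large, so $\phi''\equiv0$ is allowed. Condition (R3) is what we need in order to mollify bounded functions; for $a=|x_1|^\alpha$, $\alpha\ge1$, it means that $q<1+\alpha$.

\begin{defn}\label{def:kappa}
A positive function $\psi$, defined for large $t$, is a \emph{Nagumo function} if $\psi(t)/t^2$ is increasing, $\psi(t)/t^{5/2}$ is decreasing and $\int^\infty\frac t{\psi(t)}\,dt=\infty$.

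For regular $\phi$, let $\kappa_\phi(x_0)\in[0,\infty]$ be the infimum of those $\kappa\ge0$ for which there are a neighborhood $U$ of $x_0$, a vector $b\in\Rn$, a Nagumo function $\psi$ and a number $t_*$ such that
\begin{equation}\label{eq:N}
|\nabla_x\phi'(x,t)-b|\le\kappa+\psi(t)\,\phi''(x,t)\quad\text{for a.e.\ }(x,t)\in U\times(t_*,\infty).
\end{equation}
We define $\kappa_\phi^0(x_0)\ge\kappa_\phi(x_0)$ in the same way, allowing only $\psi(t)=Ct^2$ with $C>0$.
\end{defn}

\begin{eg}
If $\phi'$ is independent of $x$ for large $t$, as in the ROF and Chen--Levine--Rao models, then $\kappa^0_\phi\equiv0$. The weighted total variation $\phi(x,t)=w(x)t$, with $w\approx1$ Lipschitz, is regular. In this case $\kappa^0_\phi$ is at most the Lipschitz constant of $w$. If $w\in C^1$, then $\kappa^0_\phi\equiv0$, as we see by taking $b=\nabla w(x_0)$.
\end{eg}

\section{Approximation by classical solutions}\label{sect:approx}

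In this section and the next, $\phi$ is regular, $\|f\|_\infty\le M$ and $u=u_f$. We write $B_r:=B(x_0,r)$ and fix $R$ with $B_{4R}\Subset\Omega$. The data $t_0,L,\chi$ are those of $U=B_{4R}$. For $k>t_0$ we use the truncation
\[
\phi^k(x,t):=\int_0^t\phi'(x,\min\{s,k\})\,ds .
\]
In $B_{4R}$ it is continuous, is convex in $t$ and satisfies (A0). As $k\to\infty$, it increases to $\phi$ and its recession function $\phi'(\cdot,k)$ increases to $\phi'_\infty$.

\begin{lem}\label{lem:mollify}
If $B=B_r$ with $r<3R$, then
\[
\limsup_{\delta\to0^+}\int_B\phi(x,|\nabla(u*\eta_\delta)|)\,dx\le\rho(u;\overline B).
\]
\end{lem}

\begin{proof}
Since $u$ is bounded, $|\nabla(u*\eta_\delta)|\le k:=\frac C\delta$. Let $x\in B$ and $|x-y|<\delta$. For $t\in[t_0,k]$, (R3) gives
\[
|\log\phi'(x,t)-\log\phi'(y,t)|\le\delta\sup_{s\in[t_0,k]}s\chi(s)=o(1)
\]
as $\delta\to0^+$. For $t\le t_0$ we use the uniform continuity of $\phi$. Hence, uniformly in $x$, $y$ and $t\ge0$,
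\[
\phi^k(x,t)\le(1+o(1))\phi(y,t)+o(1)
\quad\text{and}\quad
\phi'(x,k)\le(1+o(1))\phi'_\infty(y).
\]
The function $\phi^k(x,\cdot)$ is convex, increasing and $\phi'(x,k)$-Lipschitz. By Jensen's inequality,
\begin{align*}
\phi(x,|\nabla(u*\eta_\delta)(x)|)
&\le\phi^k\big(x,(\eta_\delta*|\nablaa u|)(x)\big)+\phi'(x,k)\,(\eta_\delta*|D^su|)(x)\\
&\le(1+o(1))\,\eta_\delta*\big(\phi(\cdot,|\nablaa u|)+\phi'_\infty|D^su|\big)(x)+o(1).
\end{align*}
Integration over $B$ gives the claim.
\end{proof}

\begin{prop}\label{prop:approx}
There are smooth functions $A_i$ on $B_{3R}\times\R$ with $\partial_tA_i>0$, mollifications $f_i=f*\eta_{\delta_i}$ with $\delta_i<R$, and $v_i\in C^\infty(B_{2R})$ with the following properties.
\begin{enumerate}
\item We have $|v_i|\le M$ and $v_i\to u$ a.e.\ in $B_{2R}$. Where $\nabla v_i\ne0$,
\begin{equation}\label{eq:EL}
\divop\Big(A_i(x,|\nabla v_i|)\frac{\nabla v_i}{|\nabla v_i|}\Big)=\lambda(v_i-f_i).
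\end{equation}
\item The function $A_i$ satisfies \textup{(R1)--(R3)} in place of $\phi'$, with data $t_0+2$, $4L$ and $2\chi(\cdot-1)$.
\item Let $s\ge t_0+2$, $b\in\Rn$ and $\kappa,m\ge0$. If $|\nabla_x\phi'-b|\le\kappa+m\phi''$ a.e.\ in $B_{4R}\times(s-1,s+1)$, then $|\nabla_xA_i-b|\le\kappa+m\,\partial_tA_i$ in $B_{3R}\times\{s\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\phi'$ to an odd function of $t$. For $\delta<\frac12\min\{R,1\}$ set
\[
A^\delta:=\phi'*\eta_\delta+\delta t(1+t^2)^{L/2},
\qquad
\phi_\delta(x,t):=\int_0^tA^\delta(x,s)\,ds ,
\]
where the convolution is taken in $(x,t)$. The inequalities in (2) and (3) are convex conditions on $\phi'$ and its derivatives. The first term of $A^\delta$ therefore inherits them by averaging, and they are preserved when the second term is added. Moreover, $\phi_\delta\to\phi$ uniformly for $x\in B_{3R}$ and bounded $t$, and $A^\delta(\cdot,k)\to\phi'(\cdot,k)$ uniformly for every $k>t_0$.

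By (R1), $\phi'\le C(1+t)^L$. Since $A^\delta$ is smooth and odd in $t$, the integrand $F(x,\xi):=\phi_\delta(x,|\xi|)$ is smooth. With constants depending on $\delta$, it satisfies
\[
c(1+|\xi|)^LI\le D^2_\xi F\le C(1+|\xi|)^LI
\quad\text{and}\quad
|D_xD_\xi F|\le C(1+|\xi|)^{L+1}.
\]
By the classical theory for such integrands \cite[Chapters~4 and~5]{LU}, bounded minimizers of $\int F(x,\nabla v)+\frac\lambda2|v-g|^2\,dx$ with smooth $g$ are smooth in the interior.

Choose $B=B_r$ with $2R<r<3R$ and $\rho(u;\partial B)=0$, and let $w_i:=u*\eta_{1/i}$ for large $i$. Choose $\delta_i\to0$ so that $\phi_i:=\phi_{\delta_i}$ satisfies
\[
\int_B\phi_i(x,|\nabla w_i|)\,dx\le\int_B\phi(x,|\nabla w_i|)\,dx+\tfrac1i ,
\]
and put $A_i:=A^{\delta_i}$. Let $v_i$ minimize $\int\phi_i(x,|\nabla v|)+\frac\lambda2|v-f_i|^2\,dx$ in $w_i+W_0^{1,L+2}(B_{2R})$, and extend it by $w_i$ to $B$. Truncation shows that $|v_i|\le M$. Thus $v_i$ is smooth in $B_{2R}$ and \eqref{eq:EL} holds. By minimality and Lemma~\ref{lem:mollify},
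\begin{equation}\label{eq:limsup}
\limsup_{i\to\infty}\int_B\phi_i(x,|\nabla v_i|)+\tfrac\lambda2|v_i-f_i|^2\,dx
\le\rho(u;B)+\tfrac\lambda2\int_B|u-f|^2\,dx .
\end{equation}

Fix $k>t_0$. Convexity and the uniform convergence above give $\phi_i(x,t)\ge\phi^k(x,t)-o(1)(1+t)$ for all $t\ge0$. Hence $(v_i)$ is bounded in $W^{1,1}(B)$, and a subsequence converges a.e.\ and in $L^2(B)$ to some $v\in\BV(B)$. We apply lower semicontinuity to $\phi^k$ and then let $k\to\infty$. By monotone convergence, $\rho(v;B)\le\liminf_i\int_B\phi_i(x,|\nabla v_i|)\,dx$. Since $v=u$ in $B\setminus B_{2R}$, we may extend $v$ by $u$ to $\Omega$, and \eqref{eq:limsup} gives $\E_f(v)\le\E_f(u)$. Thus $v=u$ by uniqueness.
\end{proof}

From now on we enlarge $t_0$, $L$ and $\chi$ so that the same data serve for $\phi'$ and for all $A_i$.

\section{A two-point inequality}\label{sect:twopoint}

The next lemma contains all that we use of the equation. Its constants do not depend on $i$, and we abbreviate $v=v_i$ and $A=A_i$. For a symmetric matrix $X$, let $X^+$ be the positive part of its largest eigenvalue.

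\begin{lem}\label{lem:twopoint}
There are $c_0\in(0,\frac14)$ and $C$, depending only on $n$ and $L$, with the following property. Let $G=G(x,r)$ be of class $C^2$, and suppose that $v(x)-v(y)-G(x,|x-y|)$ has a local maximum at $(x,y)\in B_{2R}\times B_{2R}$ with $r:=|x-y|>0$. At $(x,r)$, put
\[
t:=G_r,\quad m:=-G_{rr},\quad\mu:=\frac{|\nabla_xG|}t,\quad
H:=\frac{t\mu^2}r+\mu|\nabla_xG_r|+(D_x^2G)^+ .
\]
Assume that $t\ge4t_0+4$, $m>0$,
\begin{equation}\label{eq:small}
\mu+\chi(t)rt+\frac{|\nabla_xG_r|+tH}m\le c_0 ,
\end{equation}
and that for some $b\in\Rn$ and $\kappa\ge0$
\begin{equation}\label{eq:Nm}
|\nabla_x\phi'-b|\le\kappa+\tfrac m2\phi''\quad\text{a.e.\ in }B_{4R}\times(\tfrac t4,4t).
\end{equation}
Then
\[
\lambda\big((v-f_i)(x)-(v-f_i)(y)\big)
\le2\kappa+C(\lambda M+|b|+\kappa)\big(\mu+\chi(t)rt\big)+C\frac Ht .
\]
\end{lem}

\begin{proof}
Let $e:=\frac{x-y}r$. At the maximum,
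\[
\nabla v(y)=te\quad\text{and}\quad\nabla v(x)=te+\nabla_xG=:s\nu ,
\]
where $|\nu|=1$, $|\frac st-1|\le\mu$ and $|\nu-e|\le2\mu$. Let $P$ be the orthogonal projection onto $e^\perp$. Differentiating twice in the direction $(\xi,\xi')$, we obtain
\begin{equation}\label{eq:second}
\begin{split}
D^2v(x)\xi\cdot\xi-D^2v(y)\xi'\cdot\xi'
&\le\tfrac tr|P(\xi-\xi')|^2-m\big(e\cdot(\xi-\xi')\big)^2\\
&\quad+2\big(e\cdot(\xi-\xi')\big)(\nabla_xG_r\cdot\xi)+D^2_xG\,\xi\cdot\xi .
\end{split}
\end{equation}
The choices $(0,e)$ and $(\nu,0)$ give
\begin{equation}\label{eq:normal}
v_{ee}(y)\ge m
\quad\text{and}\quad
v_{\nu\nu}(x)\le-m(e\cdot\nu)^2+2|\nabla_xG_r|+4H\le-\tfrac m2 ,
\end{equation}
by \eqref{eq:small}, if $c_0$ is small.

Denote by $\Delta'v$ the trace of $D^2v$ on the orthogonal complement of $\nabla v$. Let $Q$ be a rotation with $Qe=\nu$ and $\|Q-I\|=|\nu-e|$, and let $(e_k)$ be an orthonormal basis of $e^\perp$. We use $(Qe_k,e_k)$ in \eqref{eq:second} and sum over $k$ to get
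\begin{equation}\label{eq:tangential}
\Delta'v(x)-\Delta'v(y)\le4nH .
\end{equation}
(If $n=1$, then $\Delta'v=0$.)

At $x$, equation \eqref{eq:EL} reads
\[
A_t(x,s)\,v_{\nu\nu}+\frac{A(x,s)}s\Delta'v+\nabla_xA(x,s)\cdot\nu=\lambda(v-f_i),
\]
and similarly at $y$. By Proposition~\ref{prop:approx}(3), inequality \eqref{eq:Nm} holds for $A$ at $(x,s)$ and at $(y,t)$. Together with \eqref{eq:normal}, this gives
\begin{align*}
\frac{A(x,s)}s\Delta'v(x)&\ge\lambda(v-f_i)(x)-b\cdot\nu-\kappa ,\\
\frac{A(y,t)}t\Delta'v(y)&\le\lambda(v-f_i)(y)-b\cdot e+\kappa-\tfrac m2A_t(y,t).
\end{align*}
We multiply the first line by $\theta:=\frac{A(y,t)/t}{A(x,s)/s}$, so that the coefficients on the left agree, and subtract the second line. By \eqref{eq:tangential} and (R2),
\begin{align*}
&\theta\big(\lambda(v-f_i)(x)-b\cdot\nu-\kappa\big)-\big(\lambda(v-f_i)(y)-b\cdot e+\kappa\big)\\
&\qquad\le4nH\frac{A(y,t)}t-\tfrac m2A_t(y,t)
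\le4nL\frac Ht+\big(4nLtH-\tfrac m2\big)A_t(y,t).
\end{align*}
The last term is non-positive by \eqref{eq:small}. Finally, (R3) and (R1) give
\[
|\log\theta|\le\chi(t)rt+(L+1)\big|\log\tfrac st\big| ,
\]
so $|\theta-1|\le C(\mu+\chi(t)rt)$. The claim follows since $|v-f_i|\le2M$ and $|\nu-e|\le2\mu$.
\end{proof}

\section{Estimates for the edges of the minimizer}\label{sect:edges}

In both barriers below we use the function
\[
\zeta_0(x):=\frac{R^2}{R^2-|x-x_0|^2},\qquad x\in B_R .
\]
It satisfies $\zeta_0\ge1$, $|\nabla\zeta_0|\le C_R\zeta_0^2$ and $|D^2\zeta_0|\le C_R\zeta_0^3$. Moreover, $\zeta_0\le2$ in $B_{R/2}$.

\begin{prop}\label{prop:modulus}
Let $\phi$ be regular and let \eqref{eq:N} hold with $U=B_{4R}\Subset\Omega$. Given $M,\epsilon>0$, for every sufficiently small $h>0$ there is $\Lambda(h)<\infty$ with the following property. Suppose that $\|f\|_\infty\le M$ and that $|f(x)-f(y)|\le J$ whenever $x,y\in B_{4R}$ and $|x-y|\le h$. Then
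\[
|u_f(x)-u_f(y)|\le J+\frac{2\kappa+\epsilon}\lambda+\Lambda(h)|x-y|
\]
for all $x,y\in B_{R/2}$ outside a null set. If $\psi(t)=Ct^2$, then $\Lambda(h)=C_*/h$, where $C_*$ depends only on $C$ and $M$.
\end{prop}

\begin{proof}
Let $\Psi:=K\psi$, where $K\ge64$ is so large that $\Psi(t)\ge t^2$. Since $\psi(4t)\le32\psi(t)$, condition \eqref{eq:Nm} holds with $m=\Psi(t)$ for all large $t$. Let $T$ solve
\[
T'=\frac{\Psi(T)}T,\qquad T(0)=\frac1h .
\]
The solution exists on all of $[0,\infty)$ because $\int^\infty\frac t{\Psi(t)}\,dt=\infty$, and $T(\tau)\ge e^\tau/h$. We extend it to a positive increasing $C^1$-function on $\R$. Put $\zeta:=2M+\zeta_0$ and define the $C^2$-function $G(x,r)\ge0$ by
\begin{equation}\label{eq:G}
\int_{\zeta(x)-G(x,r)}^{\zeta(x)}\frac{d\tau}{T(\tau)}=r .
\end{equation}
With $J':=J+\frac{2\kappa+\epsilon}\lambda$ and $v_i$ from Proposition~\ref{prop:approx}, we claim that
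\[
\Theta(x,y):=v_i(x)-v_i(y)-J'-G(x,|x-y|)\le0\quad\text{in }B_R\times\overline{B_{3R/2}}
\]
when $h$ is small, independently of $i$ and $f$. As $G(x,r)\le T(2M+2)r$ in $B_{R/2}$, the proposition then follows with $\Lambda(h):=T(2M+2)$ by letting $i\to\infty$. If $\psi(t)=Ct^2$, then $T(\tau)=e^{KC\tau}/h$, which gives the last assertion.

Consider a pair with $\Theta(x,y)>0$ and let $r:=|x-y|$. Then $G<2M$, so $\zeta-G\ge\zeta_0$. Put $t:=T(\zeta-G)$ and $t_1:=T(\zeta)\ge t$. By a change of variables in \eqref{eq:G},
\begin{equation}\label{eq:rt}
t\ge\frac{e^{\zeta_0(x)}}h
\quad\text{and}\quad
r=\int_t^{t_1}\frac{ds}{\Psi(s)}\le\frac1t\le he^{-\zeta_0(x)} .
\end{equation}
Since $v_i$ is uniformly continuous in $B_{3R/2}$ and $J'>0$, the distance $r$ is bounded away from zero in $\{\Theta>0\}$. By \eqref{eq:rt}, $\zeta_0(x)$ is then bounded in this set. So if the claim fails and $h<\frac R2$, then $\Theta$ has a positive maximum at an interior point $(x,y)$ with $r>0$. We estimate the quantities of Lemma~\ref{lem:twopoint} at this point.

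Regard $G$ as a function of $\zeta$ and $r$. Differentiating \eqref{eq:G}, we find that
\[
G_r=t,\qquad m=\Psi(t),\qquad G_\zeta=1-\frac t{t_1}\in[0,1],\qquad G_{r\zeta}=\frac m{t_1}\le\frac mt .
\]
Since $\Psi(s)/s^3$ is decreasing,
\[
G_{\zeta\zeta}=-\frac{G_{r\zeta}}{t_1}+\frac{t\,\Psi(t_1)}{t_1^3}\le\frac m{t^2}.
\]
Furthermore, \eqref{eq:rt} and $\Psi(2t)\le6\Psi(t)$ give
\[
r\ge\frac{\min\{t_1,2t\}-t}{\Psi(2t)}\ge\frac{t\,G_\zeta}{6m}.
\]
This lower bound is what controls the term $t\mu^2/r$ when $r$ is very small.

Let $Z:=1+|\nabla\zeta|^2+|D^2\zeta|$. By \eqref{eq:rt}, $Z\le C_R(\log t)^4$ when $h\le1$. Using $\mu=G_\zeta|\nabla\zeta|/t$ and $m\ge t^2$, we obtain
\[
\mu\le\frac Zt,\qquad
\frac{|\nabla_xG_r|}m\le\frac Zt,\qquad
H\le\frac{(6+1+1)m}{t^2}|\nabla\zeta|^2+|D^2\zeta|\le\frac{9mZ}{t^2}.
\]
Hence $tH/m\le9Z/t$. As $m\le Ct^{5/2}$, also $H/t\le CZt^{-1/2}$. Finally, $\chi(t)rt\le\chi(t)$. Since $t\ge\frac1h$, all these quantities tend to zero with $h$, uniformly in $i$ and $f$. For small $h$, Lemma~\ref{lem:twopoint} therefore applies and gives
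\[
\lambda\big(v_i(x)-v_i(y)\big)\le\lambda\big(f_i(x)-f_i(y)\big)+2\kappa+\epsilon\le\lambda J' ,
\]
where we used $r\le h$ in the last step. This contradicts $\Theta(x,y)>0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\phi$ be regular, $f\in L^\infty(\Omega)$ and $u=u_f$. Then
\[
\osc u(x)\le\osc f(x)+\tfrac2\lambda\kappa_\phi(x)\quad\text{for every }x\in\Omega .
\]
In particular, $u$ is continuous at every point where $f$ is continuous and $\kappa_\phi$ vanishes.
\end{thm}

\begin{proof}
Fix $x_0\in\Omega$ with $\kappa_\phi(x_0)<\infty$, and let $\kappa>\kappa_\phi(x_0)$ and $J>\osc f(x_0)$. For small $R$, condition \eqref{eq:N} holds in $B_{4R}$, and a representative of $f$ oscillates by at most $J$ in $B_{4R}$. Proposition~\ref{prop:modulus} gives $\osc u(x_0)\le J+\frac{2\kappa+\epsilon}\lambda$ for every $\epsilon>0$.
\end{proof}

A function of bounded variation may have large oscillation at every point, so Theorem~\ref{thm:main} does not locate the jump set for general $\BV$-data. For this we combine the linear bound $\Lambda(h)=C_*/h$ with the $L^1$-contraction.

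\begin{thm}\label{thm:jump}
Let $\phi$ be regular, $f\in\BV(\Omega)\cap L^\infty(\Omega)$ and $u=u_f$. Orient $J_u$ so that $u^+>u^-$. Then
\[
u^+-u^-\le f^+-f^-+\tfrac2\lambda\kappa^0_\phi\qquad\Hn\text{-a.e.\ on }J_u .
\]
If $\kappa^0_\phi\equiv0$, then $J_u\subset J_f$ up to an $\Hn$-null set, and no jump is enlarged or reversed.
\end{thm}

\begin{proof}
Up to a null set, $J_u$ is covered by countably many $C^1$-graphs. Let $\Gamma$ be one of them, with unit normal $\nu$. We first show that
\begin{equation}\label{eq:absjump}
|[u]|\le|[f]|+\tfrac2\lambda\kappa^0_\phi\qquad\Hn\text{-a.e.\ on }\Gamma .
\end{equation}
Almost every $x_0\in\Gamma$ is a Lebesgue point of $[u]$ and $[f]$ on $\Gamma$ and satisfies $|Df|(B_R\setminus\Gamma)=o(R^{n-1})$ as $R\to0$; see \cite[(2.41)]{AFP}. Fix such a point with $\kappa^0_\phi(x_0)<\infty$. Let $\kappa>\kappa^0_\phi(x_0)$, and fix $b$ and $\psi(t)=Ct^2$ so that \eqref{eq:N} holds near $x_0$.

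Let $M>\|f\|_\infty$, $\epsilon>0$ and $j:=[f](x_0)$. Near $x_0$, let $E$ be the positive side of $\Gamma$ and put $f^0:=f-j\mathbf 1_E$. Then $|f^0|\le3M$ and
\begin{equation}\label{eq:f0}
|Df^0|(B_R)=|Df|(B_R\setminus\Gamma)+\int_{\Gamma\cap B_R}|[f]-j|\,d\Hn=o(R^{n-1}).
\end{equation}
Fix a small $R$. For small $h$, let $\delta:=C_nMh/\epsilon$, where $C_n$ is so large that $h|\nabla(f^0*\eta_\delta)|\le\epsilon$. Define
\[
g:=f^0*\eta_\delta+j\mathbf 1_E\ \text{ in }B_{4R},\qquad g:=f\ \text{ in }\Omega\setminus B_{4R}.
\]
Then $\|g\|_\infty\le5M$ and $\|g-f\|_1\le\delta|Df^0|(B_{5R})$. Moreover, $|g(x)-g(y)|\le|j|+\epsilon$ for $x,y\in B_{4R}$ with $|x-y|\le h$.

Apply Proposition~\ref{prop:modulus} to $g$, and put $\tau:=\epsilon h/C_*$ and $z:=\tau\nu(x_0)$. For a.e.\ $x\in B_{R/4}$,
\[
|u_g(x+z)-u_g(x)|\le J_\epsilon:=|j|+2\epsilon+\frac{2\kappa+\epsilon}\lambda .
\]
By Lemma~\ref{lem:contraction},
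\[
\frac1\tau\int_{B_{R/4}}\big(|u(x+z)-u(x)|-J_\epsilon\big)_+\,dx
\le\frac2\tau\|u-u_g\|_1\le\frac{2\delta}\tau|Df^0|(B_{5R}).
\]
The ratio $\delta/\tau$ depends on neither $h$ nor $R$. On almost every line parallel to $\nu(x_0)$, the one-sided limits of $u$ at $\Gamma$ are $u^\pm$ \cite[Theorem~3.108]{AFP}. Letting $h\to0$, we obtain from Fatou's lemma that
\[
\int_{\Gamma\cap B_{R/8}}\big(|[u]|-J_\epsilon\big)_+\,\nu\cdot\nu(x_0)\,d\Hn\le C|Df^0|(B_{5R}),
\]
with $C$ independent of $R$. We divide by $R^{n-1}$ and let $R\to0$. By \eqref{eq:f0}, $|[u](x_0)|\le J_\epsilon$. Now \eqref{eq:absjump} follows as $\epsilon\to0$ and $\kappa\to\kappa_\phi^0(x_0)$.

It remains to remove the absolute values. For $\theta\in(0,1)$, inequality \eqref{eq:subdiff} shows that $u$ is also the minimizer for the parameter $\lambda/\theta$ and the data $(1-\theta)u+\theta f\in\BV(\Omega)\cap L^\infty(\Omega)$. Hence \eqref{eq:absjump} gives, a.e.\ on $J_u$ and for all rational $\theta\in(0,1)$,
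\[
[u]\le\big|(1-\theta)[u]+\theta[f]\big|+\tfrac{2\theta}\lambda\kappa_\phi^0 .
\]
Since $[u]>0$, the expression inside the absolute value is positive for small $\theta$. Subtracting $(1-\theta)[u]$ and dividing by $\theta$ completes the proof.
\end{proof}

\section{Double phase and variable exponent energies}\label{sect:models}

Our examples come from a one-dimensional calibration. For the weighted total variation, this mechanism was studied in \cite{HPR}.

\begin{lem}\label{lem:calibration}
Let $\Omega=(-1,1)^n$ and $\phi(x,t)=\Phi(x_1,t)$. Let $\sigma:[-1,1]\to[0,\infty)$ be $C^1$ on $[-1,0]$ and on $[0,1]$, with
\[
\sigma(\pm1)=0,\qquad\sigma(0)=\Phi'_\infty(0),\qquad j:=\tfrac1\lambda\big(\sigma'(0^+)-\sigma'(0^-)\big)\ge0 .
\]
Suppose that $g\in L^1(-1,1)$ is non-negative and that $\sigma(s)$ is a subgradient of $\Phi(s,\cdot)$ at $g(s)$ for every $s\ne0$. Then
\[
u(x):=\int_0^{x_1}g\,ds+j\mathbf 1_{\{x_1>0\}}
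\]
is the minimizer for the data $f:=u-\frac1\lambda\sigma'(x_1)\in C(\overline\Omega)$. For every $j'<j$ there is a polynomial whose minimizer jumps by at least $j'$ across $\{x_1=0\}$.
\end{lem}

\begin{proof}
The choice of $j$ makes $f$ continuous, and $\rho(u)<\infty$ since $\Phi(s,g)\le\sigma g$. We have $0\le\sigma\le\Phi'_\infty$ everywhere, with $\sigma=\Phi'_\infty$ where $u$ jumps. For $v\in\BV(\Omega)\cap L^2(\Omega)$ we also have
$\phi(x,|\nablaa v|)\ge\phi(x,g)+\sigma\,(\partial^a_1v-g)$.
Hence
\[
\rho(v)-\rho(u)\ge\int_\Omega\sigma\,dD_1(v-u)=-\int_\Omega\sigma'(v-u)\,dx ,
\]
which is \eqref{eq:subdiff}. For the last claim, approximate $f$ uniformly by polynomials and use the $L^\infty$-bound of Lemma~\ref{lem:contraction}.
\end{proof}

For $c>0$, we denote by $\sigma_c$ an even function as in the lemma with $\sigma_c(s)=1+c|s|$ near $0$. It has $j=\frac{2c}\lambda$.

\subsection*{Double phase}

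Let $q>1$ and $\phi(x,t)=t+\frac1qa(x)t^q$, where $a\ge0$ is bounded and locally Lipschitz.

\begin{thm}\label{thm:dp}
Let $\omega\in C^1(0,\infty)$ be positive, increasing and concave with $\omega(0)=\omega(0^+)=0$, and assume that $\lim_{s\to0^+}\frac{s\omega'(s)}{\omega(s)}$ exists. Consider weights with
\begin{equation}\label{eq:omega}
|\nabla a|^{q'}\le\omega(a)\quad\text{a.e.}
\end{equation}
\begin{enumerate}
\item If $\int_0^1\frac{ds}{\omega(s)}=\infty$, then $\phi$ is regular and $\kappa_\phi\equiv0$. Thus $u_f$ is continuous wherever $f\in L^\infty(\Omega)$ is. If $\omega(s)=Cs$, that is, if $a^{1/q}$ is Lipschitz, then also $\kappa^0_\phi\equiv0$.
\item If $\int_0^1\frac{ds}{\omega(s)}<\infty$, then there is a weight on $(-1,1)^n$ satisfying \eqref{eq:omega} for which polynomial data produce arbitrarily large jumps across $\{x_1=0\}$, for every $\lambda>0$.
\end{enumerate}
\end{thm}

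\begin{proof}
(1) By concavity, the limit of $s\omega'/\omega$ is at most $1$. It equals $1$, since otherwise the integral would converge. Hence $\omega(s)\le C_\theta s^\theta$ on the range of $a$ for every $\theta<1$.

We have $\phi'=1+at^{q-1}$ and $t\phi''=(q-1)at^{q-1}$, so (R1) and (R2) hold. Furthermore,
\[
|\nabla_x\phi'|\le Ca^{\theta/q'}t^{q-1}\le Ct^{(q-1)(1-\theta/q')}\phi' .
\]
As $\theta\to1$, the exponent of $t$ tends to $\frac{q-1}q<1$. This gives (R3).

Fix $\kappa>0$. For large $t$, define $a_t>0$ by $\omega(a_t)=\kappa^{q'}t^{-q}$. If $a\le a_t$, then $|\nabla_x\phi'|\le\omega(a)^{1/q'}t^{q-1}\le\kappa$. If $a>a_t$, then $\omega(a)\ge\kappa^{q'}t^{-q}$ and $\omega(a)/a\le\omega(a_t)/a_t$, so
\[
|\nabla_x\phi'|\le\omega(a)^{1-1/q}\,t^{q-1}\le\kappa^{1-q'}\omega(a)t^q\le\psi(t)\phi'',
\qquad
\psi(t):=\frac{\kappa^{1-q'}}{q-1}\,\frac{\omega(a_t)}{a_t}\,t^2 .
\]
Thus \eqref{eq:N} holds with $b=0$, and it remains to check that $\psi$ is a Nagumo function.

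The ratio $\psi(t)/t^2$ is increasing because $\omega$ is concave. Since $s\omega'/\omega\to1$, we have $\frac{d\log a_t}{d\log t}\to-q$, and so $\frac{d\log\psi}{d\log t}\to2$. Hence $\psi(t)/t^{5/2}$ is decreasing for large $t$. The substitution $s=a_t$ gives
\[
\int^\infty\frac{t\,dt}{\psi(t)}\approx\int^\infty\frac{a_t}{\omega(a_t)}\frac{dt}t\approx\int_0\frac{ds}{\omega(s)}=\infty .
\]
If $\omega(s)=Cs$, then $\psi$ is a multiple of $t^2$.

(2) Define the even function $a(s)$ by $\int_0^{a(s)}\omega^{-1/q'}\,dy=|s|$. This is possible because $\omega(y)\ge\omega(1)y$ for $y\le1$ and $\omega(y)\le\omega(1)y$ for $y\ge1$. Then $a(x_1)$ satisfies \eqref{eq:omega} with equality and vanishes only for $x_1=0$. Since $\omega(y)\ge\omega(a)\frac ya$ for $y\le a$, we have $|s|\le qa\,\omega(a)^{-1/q'}$.

We use Lemma~\ref{lem:calibration} with $\sigma=\sigma_c$ and $g:=((\sigma-1)_+/a)^{1/(q-1)}$. Near $0$,
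\[
g=\Big(\frac{c|s|}a\Big)^{\frac1{q-1}}\le C\omega(a)^{-1/q}
\quad\text{and}\quad
|ds|=\omega(a)^{-1/q'}|da| .
\]
Hence $\int_0g\,ds\le C\int_0\frac{da}{\omega(a)}<\infty$. The lemma applies for every $c>0$ and gives jumps of any size below $\frac{2c}\lambda$.
\end{proof}

For $a=|x_1|^\alpha$, the function $g$ in the last proof is a multiple of $|s|^{\frac{1-\alpha}{q-1}}$ near $0$. It is integrable if and only if $\alpha<q$. So this weight preserves continuity if and only if $q\le\alpha$.

If $q\le2$, then every non-negative $a\in C^{1,q-1}$ satisfies $|\nabla a|^{q'}\le Ca$ locally. Indeed, Taylor's formula gives $0\le a-\tau|\nabla a|+C\tau^q$ for small $\tau>0$, and we optimize in $\tau$. As $\kappa^0_\phi$ is local, such weights create no edges. By the previous example, the exponent $q-1$ cannot be lowered.

\begin{eg}\label{eg:strip}
It does not help to let the weight vanish in a whole region. Let $q=2$ and $a=(x_1)_+$; the weights in \cite{GLM2} are likewise cut off in a piecewise linear way. Choose $\sigma=1+cs_+$ near $0$ with $\sigma\le1$ on $[-1,0]$. Let $g:=0$ for $s<0$ and $g:=(\sigma-1)_+/s$ for $s>0$. Then $g$ is bounded and $j=\frac c\lambda$. So polynomial data produce arbitrarily large jumps on the boundary of $\{a=0\}$.
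\end{eg}

\subsection*{Variable exponent}

Let $\phi(x,t)=\frac1{p(x)}t^{p(x)}$, where $p\ge1$ is bounded and locally Lipschitz. We put $\ell_p(x):=0$ if $p(x)>1$. If $p(x)=1$, we put
\[
\ell_p(x):=\operatorname*{ess\,lim\,sup}_{y\to x}\ |\nabla p(y)|\log\frac1{p(y)-1},
\]
where the product is taken to be $0$ in $\{p=1\}$.

\begin{thm}\label{thm:px}
The function $\phi$ is regular and $\kappa^0_\phi\le\ell_p$. In particular,
\[
\osc u_f\le\osc f+\tfrac2\lambda\ell_p\quad\text{for all }f\in L^\infty(\Omega).
\]
This is sharp. If $\ell>0$ and $p=1+\ell|x_1|/\log\frac e{|x_1|}$ in $(-1,1)^n$, then $\ell_p=\ell$ on $\{x_1=0\}$, and the supremum of the jumps produced by polynomial data is exactly $\frac{2\ell}\lambda$. For $p=1+|x_1|$ this supremum is infinite.
\end{thm}

\begin{proof}
We have
\[
\phi'=t^{p-1},\qquad t\phi''=(p-1)\phi',\qquad|\nabla_x\phi'|=|\nabla p|\,\phi'\log t ,
\]
so (R1) and (R3) hold. If $(p-1)t\ge1$, then $\phi'\le t^2\phi''$. Otherwise $\phi'\le t^{1/t}\le2$. This gives (R2).

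Let $S\ge1$ bound $|\nabla p|$ near $x_0$. Where $p-1\ge S\frac{\log t}t$, we have $|\nabla_x\phi'|\le t^2\phi''$. If $p(x_0)>1$, this covers a neighborhood of $x_0$ for all large $t$. In $\{p=1\}$, $\nabla p=0$ a.e. Where $0<p-1<S\frac{\log t}t$, we have
\[
\phi'\le1+o(1)\quad\text{and}\quad\log t\le(1+o(1))\log\tfrac1{p-1}
\]
as $t\to\infty$, so that $|\nabla_x\phi'|\le(1+o(1))|\nabla p|\log\frac1{p-1}$. Hence $\kappa^0_\phi(x_0)\le\ell_p(x_0)$, and Theorem~\ref{thm:main} gives the estimate.

For the examples, we use Lemma~\ref{lem:calibration} with $\sigma=\sigma_c$ and $g:=\sigma^{1/(p-1)}$. Near $0$, $g\le\exp\frac{c|s|}{p-1}$. For the first exponent this bound equals $(e/|s|)^{c/\ell}$, which is integrable when $c<\ell$. Differentiating $p$ shows that $\ell_p=\ell$ on $\{x_1=0\}$, so no jump exceeds $\frac{2\ell}\lambda$. For the second exponent the bound equals $e^c$, so every $c>0$ is allowed.
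\end{proof}

If $p\in C^{1,\beta}$ for some $\beta\in(0,1]$, then Taylor's formula gives $|\nabla p|\le C(p-1)^{\beta/(1+\beta)}$ locally. Thus $\ell_p\equiv0$, and neither discontinuities nor jumps are created.

\section{H\"older continuity}\label{sect:holder}

We conclude with a quantitative estimate for coefficients that vanish faster than the critical rate. Here $d:\Omega\to[0,\infty)$ is a bounded Lipschitz function, such as the distance to an arbitrary set of expected edges.

\begin{thm}\label{thm:holder}
Let $\gamma\in(0,1)$ and assume one of the following:
\begin{enumerate}
\item $\phi=t+\frac1qd^\alpha t^q$ with $\alpha>q>1$ and $\gamma(2-q)\le\alpha-q$;
\item $\phi=\frac1pt^p$ with $p=1+d^\alpha$ and $\gamma<\alpha-1$.
\end{enumerate}
If $f\in L^\infty(\Omega)\cap C^{0,\gamma}(U)$ for an open set $U\subset\Omega$, then $u_f\in C^{0,\gamma}_\loc(U)$.
\end{thm}

\begin{proof}
The function $\phi$ is regular by Theorems~\ref{thm:dp} and~\ref{thm:px}. Let $B_{4R}\Subset U$, $M>\|f\|_\infty$ and
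\[
G(x,r):=\zeta(x)r^\gamma,\qquad\zeta:=N\zeta_0^2 .
\]
It suffices to show that
\[
\Theta(x,y):=v_i(x)-v_i(y)-G(x,|x-y|)\le0\quad\text{in }B_R\times\overline{B_{3R/2}}
\]
for some $N$ independent of $i$. Below, constants and $o(1)$-terms (as $N\to\infty$) do not depend on $i$.

Suppose that $\Theta$ takes a positive value. In $\{\Theta>0\}$ we have $G<2M$, so $r\le(2M/N)^{1/\gamma}=o(1)$. Since $v_i$ is Lipschitz in $B_{3R/2}$, in this set $r$ is bounded away from zero and $\zeta$ is bounded. Hence $\Theta$ has a positive interior maximum with $r>0$. At this point
\[
t=\frac{\gamma G}r\ge\gamma N\zeta_0^2,\qquad m=\frac{(1-\gamma)t}r,\qquad
|\nabla\zeta|\le C\zeta_0\zeta,\qquad|D^2\zeta|\le C\zeta_0^2\zeta .
\]
It follows that $\mu+|\nabla_xG_r|/m\le Cr\zeta_0\le CG/N$ and $H\le CG\zeta_0^2$. Therefore
\[
\frac Ht\le\frac{CG}N,\qquad\frac{tH}m\le\frac CN,\qquad\chi(t)rt\le\chi(\gamma N)\,G .
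\]
So \eqref{eq:small} holds for large $N$. We next verify \eqref{eq:Nm} with $b=0$ and $\kappa=o(1)G$. Let $s\in(\frac t4,4t)$.

In case (1),
\[
|\nabla_x\phi'(\cdot,s)|\le Cd^{\alpha-1}s^{q-1}
\quad\text{and}\quad
\tfrac m2\phi''(\cdot,s)\ge\tfrac crd^\alpha s^{q-1}.
\]
The second quantity dominates where $d\ge Cr$. So we may take $\kappa=Cr^{\alpha-1}t^{q-1}\le Cr^{\alpha-q}G^{q-1}$. If $q\ge2$, then $\kappa\le Cr^{\alpha-q}G=o(1)G$. If $q<2$, then
\[
\frac\kappa G\le Cr^{\alpha-q-\gamma(2-q)}\zeta^{q-2}\le CN^{q-2}=o(1).
\]

In case (2), $t\le\frac{2M}r$ gives $\log s\le C\log\frac1r$. Thus
\[
|\nabla_x\phi'(\cdot,s)|\le Cd^{\alpha-1}\phi'\log\tfrac1r
\quad\text{and}\quad
\tfrac m2\phi''(\cdot,s)\ge\tfrac crd^\alpha\phi' .
\]
The second quantity dominates where $d\ge Cr\log\frac1r$. Elsewhere $\phi'=s^{d^\alpha}\le2$ for large $N$. So we may take $\kappa=Cr^{\alpha-1}(\log\frac1r)^\alpha\le Cr^\gamma\le CG/N$.

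Finally, $f_i(x)-f_i(y)\le Cr^\gamma\le CG/N$. Lemma~\ref{lem:twopoint} now yields $v_i(x)-v_i(y)\le o(1)G$, which contradicts $\Theta(x,y)>0$ for large $N$.
\end{proof}

\begin{eg}
The exponent in (1) is optimal. Let $a=|x_1|^\alpha$ with $1<q<\alpha<2$, and let $\gamma:=\frac{\alpha-q}{2-q}$. Choose $c>0$ with $(\gamma+1)(c\gamma)^{q-1}=\lambda c$. Use Lemma~\ref{lem:calibration} with
\[
\sigma(s)=1+(c\gamma)^{q-1}|s|^{\gamma+1}\quad\text{near }0
\]
and $g:=((\sigma-1)_+/a)^{1/(q-1)}$. Near $\{x_1=0\}$ we obtain $u=c|x_1|^\gamma\sgn x_1$ and $f=0$. So even where the data are constant, $u$ is no better than $C^{0,\gamma}$.

The same computation works for $q=\alpha=2$, with any $c>0$ and any $\gamma\in(0,1)$, if $\lambda=\gamma(\gamma+1)$. So for the polynomial integrand $t+\frac12x_1^2t^2$, the minimizer is continuous by Theorem~\ref{thm:dp}, but there is no H\"older exponent valid for all $\lambda$.
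\end{eg}

\end{document}
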